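# Minimizing the perimeter in the planar Skorokhod embedding problem and an entropy criterion for finite length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simply connected domain embeds a law $\mu$ if the real part of planar Brownian motion has law $\mu$ on leaving the domain. Gross's domain has the least area among such domains, but it need not have the least perimeter. We show that $\mu$ can be embedded with finite perimeter if and only if an explicit relative entropy $E(\mu)$ is finite, and that Gross's domain then has finite perimeter. If the support of $\mu$ spans an interval of length $w$, the least perimeter is $\frac4\pi E+O(w+\sqrt{wE})$, and Gross's domain attains it to within the same error.

We also construct a nonconvex Gross domain which is the unique minimizer for its law. These results answer two questions of Boudabra.

## 1. Introduction

Let $Z$ be a planar Brownian motion started at the origin, and let $\mu$ be a law on $\mathbb R$ with mean zero. The planar Skorokhod embedding problem asks for a simply connected domain $\Omega$ such that $\operatorname{Re}Z$ has law $\mu$ when $Z$ first leaves $\Omega$. Gross [10] constructed a solution $G_\mu$ for laws of finite variance, and Boudabra and Markowsky [4] extended the construction to laws with a moment of order $p>1$.

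A law is usually embedded by many domains, and several extremal problems have been studied. Mariano and Panzo [12] and Boudabra and Markowsky [5] consider the principal Dirichlet eigenvalue. Becher, Boudabra and Haggui [2] show that $G_\mu$ minimizes an energy. Passing from $\Omega$ to $G_\mu$ amounts to rearranging the real part of a conformal map, as in Baernstein [1], and by results of Pruss and Boudabra this never increases area; see [3].

The perimeter behaves differently. Boudabra [3] proves that the least perimeter $P_*(\mu)$ is attained when it is finite, that $G_\mu$ need not attain it, and that $G_\mu$ is the unique minimizer if it is bounded and convex. He also gives necessary conditions, and separate sufficient conditions, for $P_*(\mu)<\infty$. He asks whether $P_*(\mu)<\infty$ forces $G_\mu$ to have finite perimeter, and whether convexity is necessary for $G_\mu$ to be a minimizer.

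We answer both questions. Let $w$ be the length of the smallest interval which carries $\mu$, and let $E(\mu)$ be the entropy of Definition 2.1. Our first result (Theorem 4.1 and Corollary 4.2) is the following.

> The quantities $P_*(\mu)$, $\operatorname{Per}(G_\mu)$ and $E(\mu)$ are finite or infinite together. The first two are asymptotic to $\frac4\pi E(\mu)$ as $E(\mu)/w\to\infty$. There is an absolute constant $C$ such that every domain $\Omega$ which embeds $\mu$ satisfies
> $$\operatorname{Per}(G_\mu)\le \operatorname{Per}(\Omega)+C\sqrt{w\operatorname{Per}(\Omega)}.$$

This identifies the measures which are projections of harmonic measure on a simply connected domain with boundary of finite length. It is analogous to Davis's description [6] of the laws of $\operatorname{Re}f$ for $f\in H^1$, with the condition now placed on the derivative of a conformal map.

Our second result is Theorem 5.1.

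> There is a law whose Gross domain has real analytic boundary, is not convex, and is the unique embedding of least perimeter.

Symmetrization alone does not seem to give the first result. Pruss showed that $G_\mu$ lies inside the Steiner symmetrization of $\Omega$ (see [3], Section 2.4), but an inclusion does not bound the perimeter of a nonconvex set. We instead measure how much boundary is needed to make the density of $\mu$ small.

The constant $4/\pi$ has a simple explanation. A well of width $\delta$ and depth $h$ uses length $2h$, and it multiplies the density at its end by about $e^{-\pi h/\delta}$. It therefore lowers the integral of the logarithm of the density by $\pi/2$ times the length used. A vertical line through the domain meets the boundary at least twice, and every meeting point has to be shielded. Section 3 proves that no shape does better than a well, up to a controlled error. Section 4 sums this estimate over the level sets of a maximal function.

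## 2. Preliminaries

Write $\mathbb D$ for the unit disc, $m$ for normalized Lebesgue measure on the circle and $\|\cdot\|_p$ for the norm of $L^p(m)$. The Lebesgue measure of a set of reals and the length of an arc are both denoted by $|\cdot|$. Constants $C$, and constants implied by $O(\cdot)$, are absolute unless stated otherwise.

For $f$ analytic in $\mathbb D$ let
$$\operatorname{Per}(f)=\sup_{r<1}\int_0^{2\pi}|f'(re^{it})|\,dt .$$
This functional is lower semicontinuous under locally uniform convergence. It is finite exactly when $f$ extends continuously to $\overline{\mathbb D}$ with a boundary curve of finite length, and it then equals that length (Duren [8], Theorems 3.10 and 3.11).

For a simply connected domain $\Omega\ne\mathbb C$ containing $0$, let $f_\Omega:\mathbb D\to\Omega$ be the conformal map with $f_\Omega(0)=0$ and $f_\Omega'(0)>0$. Set $\operatorname{Per}(\Omega)=\operatorname{Per}(f_\Omega)$. This is the conformal perimeter of [3]. It is the usual perimeter for a Jordan domain, and it counts both sides of a slit.

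Let $\mathcal D(\mu)$ be the set of such domains which embed $\mu$, and let
$$P_*(\mu)=\inf_{\Omega\in\mathcal D(\mu)}\operatorname{Per}(\Omega).$$
Domains of finite perimeter are bounded, so we assume throughout that $\mu\neq\delta_0$ is centered and has bounded support. Let $[a,b]$ be the convex hull of the support and let $w=b-a$. If $\Omega\in\mathcal D(\mu)$ has finite perimeter, then by conformal invariance $\operatorname{Re}f_\Omega$ has law $\mu$ under $m$. In particular, $2w\le\operatorname{Per}(\Omega)$.

### 2.1. The Gross solution

Let $q:(0,1)\to[a,b]$ be the quantile function of $\mu$. Let $F=F_\mu\in H^2$ be determined by $F(0)=0$ and
$$\operatorname{Re}F(e^{it})=q(1-|t|/\pi),\qquad 0<|t|<\pi .$$
Gross [10] proves that $F$ is univalent and that $G_\mu=F(\mathbb D)$ belongs to $\mathcal D(\mu)$.

We transfer $F$ to the strip $|\operatorname{Im}\zeta|<\pi/2$. Put
$$k(\zeta)=\frac1{\pi\cosh\zeta},\qquad p(s)=\int_{-\infty}^sk=\frac2\pi\arctan e^s,\qquad Q(s)=q(p(s)).$$
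The map $\zeta\mapsto\tanh(\zeta/2)$ takes the strip onto $\mathbb D$. It sends $s\pm i\pi/2$ to $e^{\pm it}$, where $1-t/\pi=p(s)$. For $|\eta|<\pi/2$, the function
$$\operatorname{Re}k(s+i\eta)=\frac{\cosh s\cos\eta}{\pi(\sinh^2s+\cos^2\eta)}$$
is a probability density in $s$, and it is an approximate identity as $|\eta|\to\pi/2$. Hence
$$F(\tanh(\zeta/2))=\int_{\mathbb R}k(\zeta-s)Q(s)\,ds. \tag{2.1}$$
Indeed, both sides are real on $\mathbb R$, and their real parts are bounded and have the same boundary values.

### 2.2. The entropy of a target law

The measure $dQ$ has mass $w$. Let $\hat g(s)=\int k(s-r)\,dQ(r)$. Then $\hat g>0$ and $\int\hat g=w$. Since $|k'|\le k$ on $\mathbb R$, the function $\log\hat g$ is $1$-Lipschitz.

**Definition 2.1.** If $dQ=g(s)\,ds$, set
$$E(\mu)=\int_{\mathbb R}g\log\frac g{\hat g}\,ds\in[0,\infty].$$
If $dQ$ is not absolutely continuous, set $E(\mu)=\infty$.

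Thus $E(\mu)$ is the relative entropy of $dQ$ with respect to $\hat g\,ds$. It can be written directly in terms of $\mu$. Let $\rho$ be the density of the absolutely continuous part of $\mu$, and let $\theta(x)=\pi\mu((-\infty,x])$. The substitution $x=Q(s)$ gives
$$E(\mu)=-\int_a^b\log\left(\rho(x)\int_a^b\frac{\sin\theta(y)\,dy}{1-\cos\theta(x)\cos\theta(y)}\right)dx. \tag{2.2}$$
The inner integral equals $\hat g(s)/k(s)$, so it is locally bounded above and away from zero on $(a,b)$.

**Example 2.2.** Define $\mu$ by $Q(s)=\arctan s$. Then $\log g$ is $1$-Lipschitz, so $g/\hat g$ is bounded and $E(\mu)<\infty$. On the other hand,
$$\int_a^b\log^+(1/\rho)\,dx=\int g\log^+(g/k)\,ds=\infty.$$
This law therefore fails the sufficient condition $\int\log(1+1/\rho)<\infty$ of [3].

## 3. Harmonic functions and the length of a boundary arc

For a bounded open interval $I$ write $d_I(x)=\operatorname{dist}(x,\mathbb R\setminus I)$.

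### 3.1. Half-strips

Let $h:I\to[0,\infty)$ be lower semicontinuous, and affine between consecutive points of a finite partition of $I$. Set
$$\Sigma=\{x+iy:x\in I,\ y<h(x)\}.$$
Let $V(h)$ be the total variation of $h$, extended by zero outside $I$, with the values at the partition points included. If $n(y)$ is the number of components of $\{h>y\}$, then $V(h)=2\int_0^\infty n(y)\,dy$.

**Lemma 3.1.** *There is a continuous function $K$ on $\mathbb C$, positive and harmonic in $\Sigma$ and zero elsewhere, such that $K(x+iy)\le d_I(x)$ for $y\ge0$ and*
$$\int_I\log^+\frac1{|\nabla K(x+ih(x))|}\,dx\le\frac\pi2V(h)+C|I|.$$
*The gradient is taken from inside $\Sigma$.*

*Proof.* By translation and scaling we may take $I=(0,\pi)$. Let $K_1$ be the bounded harmonic function in $\Sigma$ with boundary values $e^{-y}\sin x$. Put $K=e^{-y}\sin x-K_1$ in $\Sigma$. Then $K$ is bounded below and vanishes on $\partial\Sigma$, and the maximum principle gives $0<K\le e^{-y}\sin x$. A sine series in the half-strip $y<0$ shows that $\nabla K_1\to0$ uniformly as $y\to-\infty$.

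For $t>0$ the function $K(z-it)-K(z)$ is harmonic and bounded below in $\Sigma$, and nonnegative on $\partial\Sigma$. Hence $K_y\le0$, and therefore $K_y<0$ in $\Sigma$. The analytic function $-K_y-iK_x$ thus has a logarithm $\log|\nabla K|+i\alpha$ with $|\alpha|<\pi/2$. By the Cauchy–Riemann equations,
$$-\partial_y\log|\nabla K|=\partial_x\alpha. \tag{3.1}$$

Both sides are integrable over bounded parts of $\Sigma$. Across an open edge, $K$ extends by reflection with nonzero gradient. At a corner of angle $\omega\in(0,2\pi]$, in suitable rigid coordinates, $K=\operatorname{Im}\chi(z^{\pi/\omega})$ with $\chi$ analytic and $\chi'(0)\ne0$. So both sides of (3.1) are bounded there by a multiple of $1/|z|$.

Integrate (3.1) over $\Sigma\cap\{y>-Y\}$. The integral of $\partial_x\alpha$ over each component of a horizontal section is at most $\pi$. Therefore
$$\int_0^\pi\log\frac1{|\nabla K(x+ih(x))|}\,dx+\int_0^\pi\log|\nabla K(x-iY)|\,dx\le\frac\pi2V(h)+\pi Y .$$
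The second integral is $\pi Y+o(1)$ as $Y\to\infty$, so the first is at most $\frac\pi2V(h)$.

Since $\log^+(1/r)\le\log(1/r)+r$, it remains to bound $\int_0^\pi|\nabla K(x+ih(x))|\,dx$. This is at most the mass which the positive measure $\Delta K$ gives to $\{y\ge0\}$. Fix a smooth function $\chi_0(y)\ge0$ which vanishes for $y\le-1$ and equals $1$ for $y\ge0$. The mass is at most $\iint K\chi_0''\,dx\,dy\le C$. $\square$

### 3.2. Jordan domains

Let $D$ be a Jordan domain bounded by finitely many regular smooth arcs which meet at angles in $(0,2\pi)$. Let $A_0,A_1\in\partial D$ satisfy $\operatorname{Re}A_0<\operatorname{Re}A_1$, and put $I=(\operatorname{Re}A_0,\operatorname{Re}A_1)$. These points divide $\partial D$ into two closed arcs, $\Gamma$ and $B$.

Let $H$ solve the Dirichlet problem in $D$ with data $d_I(\operatorname{Re}z)$ on $\Gamma$ and $0$ on $B$. Extended by zero, $H$ is subharmonic in $\mathbb C\setminus\Gamma$. Let $\nu=\Delta H$ on this set. Thus $\nu$ is $|\nabla H|$ times arc length on $B$.

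**Proposition 3.2.** *For every lower semicontinuous $\psi\ge0$ on $\mathbb R$ which vanishes outside $I$,*
$$\int_I\log(1+\psi)\,dx\le\int_B\psi(\operatorname{Re}z)\,\nu(dz)+\frac\pi2|B|+C|\Gamma|. \tag{3.2}$$

*Proof.* By monotone convergence we may assume that $\psi$ is continuous with compact support in $I$. Until Step 4, assume also that $D$ is a polygon whose vertices include $A_0,A_1$ and have distinct real parts.

Orient both arcs from $A_0$ to $A_1$. After a reflection in the real axis if necessary, and a vertical translation, $D$ lies to the left of $\Gamma$ and $\min_\Gamma\operatorname{Im}z=0$.

*Step 1: Selection of vertical segments.* Call $x\in I$ regular if it is not the real part of a vertex. For regular $x$ the line $\operatorname{Re}z=x$ meets $D$ in finitely many segments, and each point of $\partial D$ on this line is an end of exactly one of them. Call such a segment a *bridge* if it joins $\Gamma$ to $B$. Since $\Gamma$ crosses the line an odd number of times, there is a bridge at $x$.

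Distinct bridges are disjoint crosscuts which separate $A_0$ from $A_1$, so they occur in the same order along $\Gamma$ and along $B$. Let $\sigma(x)$ be the first bridge at $x$.

Suppose that the part of $\Gamma$ strictly before some bridge $\sigma$ crosses the line $\operatorname{Re}z=x$ an odd number of times. The same parity argument, applied in the component of $D\setminus\sigma$ adjacent to $A_0$, gives a bridge at $x$ which precedes $\sigma$. This has two consequences. First, $\sigma(x)$ precedes $\sigma(x')$ when $x<x'$. Second, $\Gamma$ passes the end of $\sigma(x)$ from left to right, so this end is the lower one.

We may therefore write
$$\sigma(x)=\{x+iy:h_-(x)<y<h_+(x)\},$$
where $x+ih_-(x)$ moves monotonically along $\Gamma$ and $x+ih_+(x)$ moves monotonically along $B$. On each interval of regular points the segments $\sigma(x)$ sweep out a trapezoid.

*Step 2: Construction of a half-strip.* Put $h=h_+$ at regular points. At a nonregular point $c\in I$, consider the two nonempty open intervals $(h_-(c\pm),h_+(c\pm))$. Define
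$$h(c)=\begin{cases}\min\{h_+(c-),h_+(c+)\}&\text{if these intervals meet},\\ \min\{h_-(c-),h_-(c+)\}&\text{otherwise}.\end{cases}$$
In the second case one interval lies below the other, so
$$0\le\min\{h_+(c-),h_+(c+)\}-h(c)\le|h_-(c+)-h_-(c-)|.$$

By Step 1, the variation of $h_-$ is at most $|\Gamma|$. The variation of $h_+$, with initial and final values $\operatorname{Im}A_0$ and $\operatorname{Im}A_1$ adjoined, is at most $|B|$. Also $0\le\operatorname{Im}A_j\le|\Gamma|$. Hence
$$V(h)\le|B|+4|\Gamma|. \tag{3.3}$$
The function $h$ satisfies the hypotheses of Section 3.1. Let $\Sigma$ and $K$ be as in Lemma 3.1.

*Step 3: Comparison of $K$ and $H$.* Suppose that the two intervals at $c$ meet and that their lower ends differ, say $h_-(c-)<h_-(c+)$. The point $c+ih_-(c+)\in\Gamma$ lies on the open vertical side of the left trapezoid. Any point of $\partial D$ on this open side is a vertex, since otherwise an edge would enter the trapezoid. Only one vertex has real part $c$. Hence the open segment $\gamma_c$ from $c+ih_-(c-)$ to $c+ih_-(c+)$ lies in $D$.

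Both ends of $\gamma_c$ belong to $\Gamma$. So $\gamma_c$ cuts off from $D$ a *pocket*, bounded by $\gamma_c$ and a subarc of $\Gamma$. The left trapezoid reaches $B\setminus\Gamma$, so it lies in the other component of $D\setminus\gamma_c$. The pocket is therefore on the right of $\gamma_c$. The case $h_-(c-)>h_-(c+)$ is symmetric.

Let $S\subset\overline D$ be the union of the closed trapezoids and the closed pockets. We claim that
$$\partial S\subset\Gamma\cup(\mathbb C\setminus\Sigma).$$
The lower sides of the trapezoids lie in $\Gamma$. Their upper sides lie outside $\Sigma$. So do their vertical sides at the ends of $I$, and at those points $c$ where the two intervals are disjoint.

If the intervals at $c$ meet, consider a point $c+iy\in\Sigma$ on one of the vertical sides. If $y$ exceeds both lower ends, the point is interior to the union of the two closed trapezoids. Otherwise it lies on $\Gamma$ or on $\gamma_c$, and $\gamma_c$ is interior to $S$. The boundary of a pocket lies in $\Gamma\cup\gamma_c$, so the claim follows.

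On $\Gamma$ we have $K\le d_I(\operatorname{Re}z)=H$, and outside $\Sigma$ we have $K=0\le H$. Since $K-H$ is subharmonic in $D$, it follows that $K\le H$ on $S$.

Both functions vanish on the upper sides of the trapezoids. Hence, at regular points,
$$r(x):=|\nabla K(x+ih(x))|\le|\nabla H(x+ih(x))|.$$
Now integrate the inequality $\log(1+\psi)\le\psi r+\log^+(1/r)$ over $I$. Lemma 3.1, (3.3) and $|I|\le|\Gamma|$ give (3.2).

*Step 4: Curved boundaries.* Inscribe in $\partial D$ polygons of mesh tending to zero whose vertices include $A_0$, $A_1$ and all corners. These polygons are eventually simple. Keeping $A_0,A_1$ fixed, perturb the other vertices slightly so that all real parts are distinct. The resulting arcs $\Gamma_n,B_n$ converge to $\Gamma,B$ uniformly and in length.

The corresponding functions $H_n$, extended by zero, converge boundedly to $H$ off $\partial D$. To see this, note that a Brownian path started in $D$ almost surely visits the exterior of $D$ immediately after hitting $\partial D$. Its exit points from the polygons therefore converge to its exit point from $D$, and the boundary data converge with them.

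Hence $\nu_n\to\nu$ vaguely on $\mathbb C\setminus\Gamma$. The set $\{z\in B:\operatorname{Re}z\in\operatorname{supp}\psi\}$ is compact and disjoint from $\Gamma$, so (3.2) passes to the limit. $\square$

## 4. The least perimeter of an embedding

**Theorem 4.1.** *Write $E=E(\mu)$.*

(i) *If $\Omega\in\mathcal D(\mu)$ has perimeter $P<\infty$, then*
$$E\le\frac\pi4P+C\sqrt{wP}.$$

(ii) *If $E<\infty$, then*
$$\operatorname{Per}(G_\mu)\le\frac4\pi\Big(E+w\log\Big(1+\frac Ew\Big)\Big)+Cw.$$

**Corollary 4.2.** *The conditions $P_*(\mu)<\infty$, $\operatorname{Per}(G_\mu)<\infty$ and $E<\infty$ are equivalent. When they hold,*
$$\frac4\pi E-C\sqrt{wE}\le P_*(\mu)\le\operatorname{Per}(G_\mu)\le\frac4\pi\Big(E+w\log\Big(1+\frac Ew\Big)\Big)+Cw$$
*and*
$$\operatorname{Per}(G_\mu)\le P_*(\mu)+C\sqrt{wP_*(\mu)}. \tag{4.1}$$
*In particular, $\operatorname{Per}(G_\mu)\le CP_*(\mu)$.*

*Proof.* The equivalence follows from the theorem because $G_\mu\in\mathcal D(\mu)$. The lower bound is trivial if $P_*\ge4E/\pi$, and otherwise it follows from (i). For (4.1), substitute (i) into (ii), and use $\log(1+y)\le\sqrt y$ and $2w\le P_*$. $\square$

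**Remark 4.3.** By (2.2), $P_*(\mu)<\infty$ forces $\log\rho$ to be locally integrable on $(a,b)$. This strengthens the necessary condition in [3] that $\rho>0$ almost everywhere on the support.

The examples in [3] show that the error term in (4.1) cannot be omitted. We do not know whether its order is optimal. The bound in Theorem 4.1(ii) is sharp up to $O(w)$; see Example 4.4.

We prove the two parts of the theorem separately, starting with the shorter one.

### 4.1. The upper bound

The argument adapts to the strip the classical method for the $L\log L$ inequalities of Zygmund and M. Riesz; see [8], Chapter 4.

*Proof of Theorem 4.1(ii).* Since $E<\infty$, we have $dQ=g\,ds$. Let $\gamma=g\mathbf 1_{[-n,n]}$, with $n$ so large that $w_n=\int\gamma\ge w/2$. Then $\gamma\log\gamma$ is integrable. The function
$$\Psi(\zeta)=\int k(\zeta-s)\gamma(s)\,ds$$
is analytic with positive real part in the strip, and it decays exponentially in each closed substrip.

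Fix $0<\eta<\pi/2$. On the line $\operatorname{Im}\zeta=\eta$ write $\gamma_\eta=\operatorname{Re}\Psi$, $\alpha=\arg\Psi$ and $L=\int|\Psi|\,ds$. Let $\gamma_0=k*\gamma$ be the restriction of $\Psi$ to $\mathbb R$. By Cauchy's theorem, $\Psi\log\Psi$ has the same integral over these two lines. Taking real parts gives
$$\int|\Psi|\,\alpha\sin\alpha-\int\gamma_\eta\log\frac{|\Psi|}{\gamma_\eta}=\int\gamma_\eta\log\gamma_\eta-\int\gamma_0\log\gamma_0 . \tag{4.2}$$

For $|\alpha|\le\pi/2$ we have $\alpha\sin\alpha\ge\frac\pi2(1-\cos\alpha)$. Also $\int\gamma_\eta=w_n\le L$. By Jensen's inequality, the left side of (4.2) is at least
$$\frac\pi2(L-w_n)-w_n\log\frac L{w_n}\ge\frac\pi2(L-w)-w\log\frac{2L}w .$$

On the right side, $\gamma_\eta$ is the convolution of $\gamma$ with a probability density, so $\int\gamma_\eta\log\gamma_\eta\le\int\gamma\log\gamma$. The inequality $x\log(x/y)\ge-y$ and the Lipschitz property of $\log\hat g$ give
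$$\int\gamma_0\log\gamma_0\ge\int\gamma_0\log\hat g-w=\int\gamma\,(k*\log\hat g)-w\ge\int\gamma\log\hat g-Cw .$$
The same inequality gives $\int_{-n}^ng\log(g/\hat g)\le E+w$. The right side of (4.2) is therefore at most $E+Cw$, and
$$\frac\pi2L\le E+w\log\frac{2L}w+Cw.$$
Since $w\log(2L/w)\le L$, we first obtain $L\le C(E+w)$. Substituting this into the logarithm yields
$$2L\le\frac4\pi\Big(E+w\log\Big(1+\frac Ew\Big)\Big)+Cw. \tag{4.3}$$

Let $Q_n$ agree with $Q$ on $[-n,n]$ and be constant on $(-\infty,-n]$ and on $[n,\infty)$. Define
$$F_{n,\eta}(\tanh(\zeta/2))=\int k(2\eta\zeta/\pi-s)Q_n(s)\,ds .$$
Since $Q_n'=\gamma$, this function is continuous on $\overline{\mathbb D}$ and its boundary curve has length $2L$. By (2.1), $F_{n,\eta}\to F$ locally uniformly as $n\to\infty$ and $\eta\uparrow\pi/2$. The result follows from (4.3) and lower semicontinuity. $\square$

**Example 4.4.** The ellipse $x^2+y^2/R^2<1$, with $R\ge2$, is a Gross domain with $w=2$. It is convex, so it is a minimizer by [3].

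Its conformal map is analytic across the circle, so (4.2) holds with $\gamma=g$ and $\eta=\pi/2$. The right side is then $E+O(1)$. With $y(x)=R\sqrt{1-x^2}$, the left side is
$$\int_{-1}^1\Big(y'\arctan y'-\tfrac12\log(1+y'^2)\Big)dx=\pi R-2\log R+O(1).$$
The perimeter is $4R+O(1)$, and so
$$P_*(\mu)=\frac4\pi\Big(E+w\log\Big(1+\frac Ew\Big)\Big)+O(w).$$

### 4.2. The lower bound

Assume for now that $f=f_\Omega$ is univalent on a disc of radius greater than one. Put $\phi(\zeta)=f(e^{i\zeta})$ for $\operatorname{Im}\zeta\ge0$, and let $u(t)=\operatorname{Re}\phi(t)$ for real $t$. Then $\int_0^{2\pi}|\phi'(t)|\,dt=P$.

The function $u$ is real analytic and has finitely many critical values. The law $\mu$ has a density $\rho$, and at each noncritical value $x\in(a,b)$,
$$\Lambda(x):=\frac1{2\pi\rho(x)}=\Big(\sum_{t\in[0,2\pi):\,u(t)=x}\frac1{|u'(t)|}\Big)^{-1}. \tag{4.4}$$
Set $\Lambda=0$ at all other points. Then $\Lambda$ is bounded and lower semicontinuous.

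Define
$$N(t)=\sup\{|\phi'(\zeta)|:|\operatorname{Re}\zeta-t|\le\operatorname{Im}\zeta\},\qquad O_\lambda=\{t:N(t)>\lambda\}.$$
Measures of periodic sets, and integrals over them, are taken over one period. The Hardy–Littlewood theorem says that the nontangential maximal operator is bounded from $H^1$ to $L^1$ (Garnett [9], Theorem II.3.1). It gives
$$\int_0^\infty|O_\lambda|\,d\lambda=\int_0^{2\pi}N(t)\,dt\le CP. \tag{4.5}$$

Since $\phi''$ is bounded, $N$ is Lipschitz. So for almost every $\lambda$ the set $\{N=\lambda\}$ is finite in each period. Call such a level *good*. For an interval $J=(t_0,t_1)$, let $I_J$ be the open interval with ends $u(t_0)$ and $u(t_1)$.

The main step is to apply Proposition 3.2 on a sawtooth region, of the kind introduced by Lusin and Privalov.

**Lemma 4.5.** *Let $0<\lambda<\lambda'$ be good levels with $O_\lambda\ne\mathbb R$, and let $J$ be a component of $O_\lambda$. Then*
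$$\int_{I_J}\log^+\frac{\min\{\Lambda,\lambda'\}}\lambda\,dx\le\frac\pi2\int_{J\setminus O_{\lambda'}}|\phi'|\,dt+C\lambda|J|+C\lambda'|J\cap O_{\lambda'}|.$$

*Proof.* We may assume that $I=I_J$ is nonempty, which implies $|J|<2\pi$. The set $J\cap O_{\lambda'}$ has finitely many components $J'$, and their closures lie in $J$. Over each $J'$ place the closed triangle with base $J'$ and sides of slope $\pm1$. Let $D_0$ be the open square $J\times(0,|J|)$ with these triangles removed.

The map $\phi$ is conformal on a neighborhood of $\overline{D_0}$. We apply Proposition 3.2 to $D=\phi(D_0)$. The arc $\Gamma$ is the image of the top and the two vertical sides of the square, and $B$ is the image of the lower boundary of $D_0$.

Each point of the three sides of the square lies in the cone with vertex $t_0$ or $t_1$, and $|\phi'|\le\lambda$ in these cones. In the same way, $|\phi'|\le\lambda'$ on the slanted sides of the triangles. Hence
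$$|I|\le|\Gamma|\le3\lambda|J|,\qquad |B|\le\int_{J\setminus O_{\lambda'}}|\phi'|\,dt+\sqrt2\,\lambda'|J\cap O_{\lambda'}|. \tag{4.6}$$

If $\zeta$ lies in the cone with vertex $t_j$, then
$$d_I(\operatorname{Re}\phi(\zeta))\le|\phi(\zeta)-\phi(t_j)|\le\sqrt2\,\lambda\operatorname{Im}\zeta.$$
By the maximum principle, $H_0=H\circ\phi$ satisfies
$$0\le H_0(\zeta)\le\sqrt2\,\lambda\operatorname{Im}\zeta,\qquad\zeta\in D_0. \tag{4.7}$$
Extend $H_0$ by zero across the lower boundary of $D_0$. Then $\nu$ is the image under $\phi$ of the measure $\nu_0=\Delta H_0$ on that boundary. This measure has no atoms. By (4.7), $\nu_0\le\sqrt2\,\lambda\,dt$ on $J\setminus O_{\lambda'}$.

Now let $\zeta$ be a point of height $\eta>0$ on a slanted side over $J'$. The open disc of radius $\eta$ about $\zeta$ lies in the square. In this disc $H_0$ is subharmonic and lies between $0$ and $C\lambda\eta$. Testing against a cutoff function shows that the concentric disc of radius $\eta/2$ has $\nu_0$-mass at most $C\lambda\eta$.

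The slanted sides over $J'$, apart from their lower ends, are covered by such smaller discs with radii summing to at most $C|J'|$. So all the triangles together carry $\nu_0$-mass at most $C\lambda|J\cap O_{\lambda'}|$.

Take $\psi=\lambda^{-1}\min\{\Lambda,\lambda'\}\mathbf 1_I$. Using $\psi\le\Lambda/\lambda$ on the real axis and $\psi\le\lambda'/\lambda$ on the triangles, we find
$$\int_B\psi(\operatorname{Re}z)\,\nu(dz)\le\sqrt2\int_0^{2\pi}(\Lambda\mathbf 1_I)(u(t))\,dt+C\lambda'|J\cap O_{\lambda'}| .$$
The integral on the right equals $\int_I2\pi\rho\Lambda\,dx=|I|$. The lemma follows from (3.2) and (4.6). $\square$

*Proof of Theorem 4.1(i).* We keep the assumption on $f$ until Step 4. Let
$$N^*(r)=\inf\{\lambda:|O_\lambda|\le r\}$$
be the decreasing rearrangement of $N$. The function $Q$ is a Lipschitz increasing bijection from $\mathbb R$ onto $(a,b)$. Define a threshold $T$ on $(a,b)$ by
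$$T(Q(s))=N^*(e^{-|s|}).$$

*Step 1: Each relevant value is crossed twice.* Suppose that $T(x)\le\lambda<\Lambda(x)$, and write $x=Q(s)$. Then
$$|O_\lambda|\le e^{-|s|}<2\pi\min\{p(s),1-p(s)\}=\min\{|\{u<x\}|,|\{u>x\}|\}.$$
So $u$ takes values both below and above $x$ on the closed set $\mathbb R\setminus O_\lambda$. It does not take the value $x$ there, because $u(t)=x$ implies $N(t)\ge|u'(t)|\ge\Lambda(x)>\lambda$ by (4.4).

In one circuit of the circle, the sign of $u-x$ on this closed set must therefore change across at least two components of $O_\lambda$. In other words, $x\in I_J$ for at least two components $J$ which are distinct modulo $2\pi$.

*Step 2: Summation over levels.* Fix $\kappa>0$ and put $\lambda_j=e^{\xi+j\kappa}$ for $j\in\mathbb Z$, where $\xi\in[0,\kappa)$. Write $O_j=O_{\lambda_j}$. The average of $\sum_j\lambda_j|O_j|$ over $\xi$ is $\kappa^{-1}\int_0^\infty|O_\lambda|\,d\lambda$. By (4.5), we can choose $\xi$ so that every $\lambda_j$ is good and
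$$\sum_j\lambda_j|O_j|\le CP/\kappa. \tag{4.8}$$

Let $e_j=\log^+(\min\{\Lambda,\lambda_{j+1}\}/\lambda_j)$. Summing Lemma 4.5 over the components in one period and using Step 1, we obtain
$$2\int_{\{T\le\lambda_j\}}e_j\,dx\le\frac\pi2\int_{O_j\setminus O_{j+1}}|\phi'|\,dt+C\lambda_j|O_j|+C\lambda_{j+1}|O_{j+1}|.$$
This also holds when $O_j=\mathbb R$, since the set $\{T\le\lambda_j\}$ is then empty.

The sets $O_j\setminus O_{j+1}$ are disjoint, and
$$\log^+(\Lambda/T)\le\kappa+\sum_{j:\lambda_j\ge T}e_j.$$
Sum over $j$, apply (4.8) and take $\kappa=\sqrt{P/w}$. This gives
$$\int_a^b\log^+\frac\Lambda T\,dx\le\kappa w+\frac\pi4P+\frac{CP}\kappa\le\frac\pi4P+C\sqrt{wP}. \tag{4.9}$$

*Step 3: Passage to the entropy.* Since $\rho(Q)g=k$ almost everywhere, we have $g=2\pi k\Lambda(Q)$. Put $W(s)=2\pi k(s)N^*(e^{-|s|})$. The left side of (4.9) is then $\int g\log^+(g/W)\,ds$.

On $[j,j+1]$ we have $\hat g\ge k(1)\int_j^{j+1}g$. By the monotonicity of $N^*$ and (4.5),
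$$\int\frac{gW}{\hat g}\,ds\le C\sum_{j\in\mathbb Z}\sup_{[j,j+1]}W\le C\sum_{j\ge1}e^{-j}N^*(e^{-j})\le C\int_0^1N^*(r)\,dr\le CP .$$
Jensen's inequality gives
$$\int g\log^+\frac W{\hat g}\,ds\le w\log\Big(1+\frac{CP}w\Big)\le C\sqrt{wP}.$$
Adding this to (4.9) proves (i) under our assumption on $f$.

*Step 4: General domains.* Let $f=f_\Omega$ have finite perimeter $P$. For $r<1$ let $f_r(z)=f(rz)$, and let $\mu_r$ be the law of $\operatorname{Re}f_r$ under $m$. Then $\operatorname{Per}(f_r)\le P$, and $f_r\to f$ uniformly on $\overline{\mathbb D}$.

The quantile functions therefore converge uniformly. With the obvious notation, $w_r\to w$, and $dQ_r\to dQ$ and $\hat g_r\,ds\to\hat g\,ds$ weakly. Relative entropy is jointly lower semicontinuous under weak convergence of probability measures (Dupuis and Ellis [7], Lemma 1.4.3). Applying this after normalization, we conclude that
$$E(\mu)\le\liminf_{r\uparrow1}E(\mu_r)\le\frac\pi4P+C\sqrt{wP}.\qquad\square$$

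## 5. A nonconvex minimizer

**Theorem 5.1.** *There is a law $\mu$ such that $G_\mu$ is a nonconvex Jordan domain with real analytic boundary, and $\operatorname{Per}(\Omega)>\operatorname{Per}(G_\mu)$ for every $\Omega\in\mathcal D(\mu)$ other than $G_\mu$.*

The domain is a disc with two small dents. For small $\varepsilon>0$ let $r=1-e^{-2/\varepsilon}$, and define $F$ by $F(0)=0$ and
$$\log F'(z)=\varepsilon\int_0^z\log(1+r\xi^2)\frac{d\xi}\xi=\varepsilon\sum_{n\ge1}\frac{(-1)^{n+1}r^nz^{2n}}{2n^2}.$$
The function $F$ is analytic near $\overline{\mathbb D}$, and $F'=1+O(\varepsilon)$ on $\overline{\mathbb D}$. Hence $\operatorname{Re}F'>0$ on a slightly larger disc, where $F$ is therefore univalent.

Write
$$\alpha(t)=\arg F'(e^{it}),\qquad\Theta(t)=t+\alpha(t),\qquad U(t)=\operatorname{Re}F(e^{it}).$$
Then $\Theta$ is the angle of the outward normal, and $\alpha'=\varepsilon\log|1+re^{2it}|$. Hence $-1\le\Theta'\le1+\varepsilon$ and $\Theta'(\pi/2)=-1$. So $F(\mathbb D)$ is not convex.

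The function $\alpha$ is odd and $\pi$-periodic, so it vanishes at the multiples of $\pi/2$. Also $|\alpha'|\le2$ and $|1+re^{2it}|\ge|\cos t|$. It follows that
$$
\begin{gathered}
|\alpha|\le C\min\{|\cos t|,\ \varepsilon|\sin t|\},\qquad |\alpha'|\le\varepsilon\Big(1+\log\frac1{|\cos t|}\Big),\\
|\alpha^{(j)}|\le C\varepsilon|\cos t|^{1-j},\qquad j=2,3,4.
\end{gathered}\tag{5.1}
$$
In particular,
$$\sin\Theta=(1+O(\varepsilon))\sin t,\qquad|\cos\Theta|\le C|\cos t|,\qquad|\sin\Theta-\sin t|\le C\cos^2t. \tag{5.2}$$

Since $U'=-|F'|\sin\Theta$, the even function $U$ decreases on $[0,\pi]$. Thus $F=F_\mu$, where $\mu$ is the law of $U$ under $m$.

Let $\mathcal H$ be the conjugate function operator, so that $\mathcal H\cos=\sin$. Define the even function
$$M=(\sin\Theta+\mathcal H\cos\Theta)'.$$
It represents the first variation of the perimeter at $F$. Indeed, suppose that $f'\in H^1$, $f(0)=0$ and $f(e^{it})=u(t)+iv(t)$. Then $v=\mathcal Hu$, and integration by parts gives
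$$\int\operatorname{Re}(e^{-i\alpha}f')\,dm=\int(v'\cos\Theta-u'\sin\Theta)\,dm=\int Mu\,dm. \tag{5.3}$$

The proof of the theorem rests on the following monotonicity property.

**Lemma 5.2.** *For all sufficiently small $\varepsilon$, the function $3U-M$ is decreasing on $[0,\pi]$.*

*Proof.* Write $(\cos\Theta)''=-\cos t-\alpha''\sin t-R$, where
$$R=(\Theta'^2\cos\Theta-\cos t)+\alpha''(\sin\Theta-\sin t).$$
The Fourier series of $\alpha''$ has no frequencies of modulus less than $2$. Hence $\mathcal H(\alpha''\sin t)=\sin t\,\mathcal H\alpha''$, and
$$M'=-\Theta'^2\sin\Theta+\alpha''\cos\Theta-\sin t-\sin t\,\mathcal H\alpha''-\mathcal HR. \tag{5.4}$$

We estimate these terms on $[0,\pi]$. The first is at least $-(1+C\varepsilon)\sin t$. The second is $O(\varepsilon\sin t)$, by (5.1), (5.2) and $\alpha''(0)=\alpha''(\pi)=0$. For the fourth we have the one-sided bound
$$\mathcal H\alpha''=2\varepsilon\operatorname{Re}\frac{re^{2it}}{1+re^{2it}}\le\varepsilon .$$

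For the last term, differentiate:
$$R'=2\Theta'\alpha''\cos\Theta-(\Theta'^3\sin\Theta-\sin t)+\alpha'''(\sin\Theta-\sin t)+\alpha''(\Theta'\cos\Theta-\cos t).$$
By (5.1) and (5.2), $|R'|\le C(\varepsilon+|\alpha'|)$, so $\|R'\|_2\le C\varepsilon$. The Cauchy–Schwarz inequality, applied to the Fourier series, gives $\|\mathcal HR\|_\infty\le C\varepsilon$.

Where $|\cos t|\ge1/4$, both $R'$ and $R''$ are $O(\varepsilon)$. The principal value formula for $\mathcal H$ then shows that $(\mathcal HR)'=\mathcal H(R')=O(\varepsilon)$ where $|\cos t|\ge1/2$. Since $R$ is even, $\mathcal HR$ vanishes at $0$ and $\pi$. Therefore $|\mathcal HR|\le C\varepsilon\sin t$ throughout $[0,\pi]$.

Now (5.4) gives $M'\ge-(2+C\varepsilon)\sin t$, whereas $3U'=-(3+O(\varepsilon))\sin t$. $\square$

*Proof of Theorem 5.1.* Let $\Omega\in\mathcal D(\mu)$ satisfy $\operatorname{Per}(\Omega)\le\operatorname{Per}(G_\mu)$. Write $f=f_\Omega=\sum_{n\ge1}f_nz^n$, and let $u=\operatorname{Re}f$ on the circle. We show that $f=F$ once $\varepsilon$ is below an absolute constant.

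Since $u$ and $U$ have the same law, $\|f\|_2=\|F\|_2\ge1$. Let $\omega=\sqrt{f'/F'}\in H^2$, with $c=\omega(0)>0$, and put $d=\|\omega-c\|_2$. The isoperimetric inequality gives
$$\sum n|f_n|^2\le\|f'\|_1^2\le1+C\varepsilon.$$
Hence
$$c^4=f_1^2\ge2\sum|f_n|^2-\sum n|f_n|^2\ge1-C\varepsilon,\qquad c^2+d^2=\|f'/F'\|_1\le1+C\varepsilon .$$
Thus $c=1+O(\varepsilon)$ and $d^2=O(\varepsilon)$.

We next bound $\|f-F\|_2$ in terms of $d$. Suppose that an analytic function $\chi$ vanishes at $0$. Comparing Taylor coefficients, its primitive vanishing at $0$ has $L^2$ norm at most $\min\{\frac12\|\chi\|_2,\|\chi\|_1\}$. Apply this to the two terms of
$$(f-c^2F)'=2cF'(\omega-c)+F'(\omega-c)^2$$
to obtain $\|f-c^2F\|_2\le(1+C\varepsilon)(cd+d^2)$. Because $\|f\|_2=\|F\|_2$,
$$\|f-c^2F\|_2^2=c^2\|f-F\|_2^2+(1-c^2)^2\|F\|_2^2 .$$
Consequently
$$\|f-F\|_2^2\le(1+C\sqrt\varepsilon)\,d^2. \tag{5.5}$$

Both $U$ and $3U-M$ are even and decreasing on $[0,\pi]$, and $u$ is equimeasurable with $U$. The Hardy–Littlewood rearrangement inequality ([11], Theorem 378) gives $\int(3U-M)u\,dm\le\int(3U-M)U\,dm$. That is,
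$$\int M(u-U)\,dm\ge3\int U(u-U)\,dm=-\frac32\|u-U\|_2^2=-\frac34\|f-F\|_2^2. \tag{5.6}$$

Finally, $|f'|-\operatorname{Re}(e^{-i\alpha}f')=2|F'|(\operatorname{Im}\omega)^2$ on the circle, and $2\int(\operatorname{Im}\omega)^2\,dm=d^2$. Apply (5.3) to $f$ and to $F$, and then use (5.5) and (5.6):
$$0\ge\|f'\|_1-\|F'\|_1=2\int|F'|(\operatorname{Im}\omega)^2\,dm+\int M(u-U)\,dm\ge\Big(\frac14-C\sqrt\varepsilon\Big)d^2 .$$
For small $\varepsilon$ this forces $d=0$, and (5.5) gives $f=F$. $\square$
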